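\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\a{\alpha}
\def\g{\gamma}
\def\G{\Gamma}
\def\p{\partial}
\def\fr{\mathfrak r}
\def\fm{\mathfrak m}

\begin{document}
\title{Warped Conformal Field Theory with\\ Any Number of Chiral Supercharges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Hofman-Strominger theorem to two-dimensional unitary theories
with any number $N$ of left-moving supercharges. We assume neither minimality,
nor an R-symmetry, nor closure of the currents. For $N=3,4$ the enhanced
symmetry splits into finitely many commuting superconformal algebras, and the
warped current is a sum of free currents and $u(1)$ currents of large $N=4$
algebras. For $N\geq5$ there is always an $so(N)_k$ current algebra with
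$c=12k$, the supercurrents lie in spinor representations, and the warped current
belongs to a decoupled free multiplet. We find the smallest central charge of a
warped theory for every $N$, and all possible central charges for
$5\leq N\leq24$. The examples use the fact that the Conway moonshine module
carries 24 supercharges.
\end{abstract}

\section{Introduction}

In two dimensions a few global symmetries can force infinitely many local ones.
Polchinski derived conformal invariance from Poincar\'e and scale invariance in
unitary theories with a discrete spectrum \cite{Pol}. Hofman and Strominger
\cite{HS} kept only the translations $H,\overline P$ of $x^+,x^-$ and the
dilation $D$ of $x^+$. They obtained a left-moving Virasoro algebra, together
with a right-moving Virasoro algebra or a left-moving current $P$ whose charge
translates $x^-$. The second option defines warped conformal field theory
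(WCFT) \cite{DHH}.

The supersymmetric version is known for one and two supercharges. Chen, Hao and
Liu \cite{CHL} treated the minimal theories in $N=(1,0)$ superspace, found the
super-Virasoro-Kac-Moody algebra of supersymmetric WCFT (SWCFT), and proposed
extended supersymmetry as a further problem. The $N=2$ warped algebra appears in
Nakayama's earlier analysis of supercurrent multiplets \cite{Nak}. The question
of larger algebras also arises for supersymmetric warped AdS$_3$ backgrounds
\cite{Noris}.

A new difficulty appears at $N=3$. The product of two supercurrents contains a
current, which can turn a third supercurrent into a new field of weight $3/2$,
and nothing obviously stops this process. The classifications of linear
\cite{linear} and quadratic \cite{quad} superconformal algebras assume that it
stops. Moreover, in the quadratic algebras the anticommutator of two
supercharges contains a current bilinear besides $H$. The bound $N\leq4$ of
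\cite{SSTV} concerns non-abelian group manifolds.

In this paper we start only from Hermitian charges obeying
\be\label{global}
\{Q^i,Q^j\}=2\delta^{ij}H,\qquad i[D,H]=H,\qquad i[D,Q^i]=\tfrac12Q^i,
\qquad i,j=1,\dots,N,
\ee
with $\overline P$ central and $H\neq0$. We call the theory \emph{warped} if
$P\neq0$. By a splitting into \emph{blocks} we mean that the stress tensor, the
supercurrents and $P$ are finite sums of terms from mutually commuting chiral
algebras, each with its own stress tensor and $N$ supercurrents. A \emph{free
block} of rank $n$ consists of $n$ abelian currents and $n$ free fermions with
bilinear supercurrents. Let $d_N$ be the dimension of an irreducible real module
of the even Clifford algebra. Thus $d_N=1,2,4,4,8,8,8,8$ for $N=1,\dots,8$, and
$d_{N+8}=16d_N$.

\medskip\noindent\textbf{Theorem.} {\it Under the assumptions of Section 2.1,
each $Q^i$ is the charge of a chiral primary $G^i$ of weight $3/2$. There are
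currents $R^{ij}=-R^{ji}$ such that
\be\label{GG}
\{G^i_r,G^j_s\}=2\delta^{ij}L_{r+s}+(r-s)R^{ij}_{r+s}
+\frac c3\Big(r^2-\frac14\Big)\delta^{ij}\delta_{r+s,0}.
\ee
\begin{enumerate}
\item[(a)] For $N=1,2$ the possible blocks are the $N$-extended super-Virasoro
algebra with $P=0$ and a free block of rank $N$.
\item[(b)] For $N=3,4$ the possible blocks are the large $N=4$ algebra with $P$
a multiple of its $u(1)$ current, the small $N=4$ algebra with $P=0$, a free
block of rank four, and (for $N=3$ only) the $N=3$ algebra with $P=0$.
\item[(c)] For $N\geq5$ the $R^{ij}$ generate $so(N)_k$, the $G^i$ lie in a sum
of spinor representations, and
\be\label{quant}
c=12k,\qquad k\in\mathbb Z_{>0},\qquad c\geq\tfrac12(N^2-25N+48).
\ee
If $P\neq0$, it lies in a free block whose rank is a multiple of $d_N$.
\item[(d)] The smallest central charge of a warped theory is $3/2$ for $N=1$,
$3$ for $N=2,3,4$, and $3d_N/2$ for $N\geq5$. For $5\leq N\leq24$ the central
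charges that occur are exactly $\frac32d_N+12\mathbb Z_{\geq0}$ in warped
theories, and $12\mathbb Z_{>0}$ in theories with $P=0$.
\end{enumerate}}

Part (a) recovers the algebras of \cite{CHL,Nak}. Parts (b)--(d) are new to our
knowledge, and they also constrain ordinary $(N,0)$ superconformal theories. The
$N=3$ and $N=4$ algebras themselves are those of \cite{Ade,large}. What we prove
about them is that no other possibility exists.

Section 2 states the assumptions and sets up a calculus for chiral operators.
Section 3 derives the enhanced symmetries and proves (a)--(c). Section 4 proves
(d), and Section 5 lists what remains open. A splitting lemma is proved in the
Appendix.

\section{Chiral Operators}

\subsection{Assumptions}

We work in the setting of \cite{HS}, spelled out as follows.
\begin{enumerate}
\item[(A1)] The Hilbert space is positive. The vacuum $\Omega$ is unique and is
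annihilated by all the charges, but by no nonzero local operator.
\item[(A2)] Local operators are spanned by eigenoperators of $D$ with discrete
non-negative weights. They graded-commute at spacelike separation and are closed
under operator products and under the action of the charges. The \emph{chiral}
operators, $\p_-\Phi=0$, have finite multiplicity at each weight.
\item[(A3)] $H$, $\overline P$ and $D$ have Noether currents.
\end{enumerate}
The last clause of (A1) is implicit in \cite{HS}, as noted in \cite{NakB}.
Finite multiplicity is part of what we mean by a discrete spectrum. We assume no
current for $Q^i$ and no fermionic partner of $\overline P$.

We use the following result of \cite{HS}. After improvement, and up to
normalization,
\be\label{HSres}
H=\int\! T\,dx^+,\qquad D=\int\! x^+T\,dx^++\int\!\bar s\,dx^-,\qquad
\overline P=\int\! P\,dx^++\int\!\bar p\,dx^- .
\ee
Here $T$ and $P$ are chiral of weights 2 and 1, while $\bar s$ and $\bar p$
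depend only on $x^-$. A nonzero $\bar p$ generates a right-moving Virasoro
algebra. The minimal theories have $\bar s=0$ and either $P=0$ or $\bar p=0$. We
impose none of these conditions.

\subsection{The chiral algebra}

Two chiral operators at different $x^+$ can be moved along $x^-$ to spacelike
separation. Their graded commutator is therefore supported at coincident points,
and by scaling it is a finite sum of derivatives of delta functions \cite{Kac}.
Hence the chiral operators form a vertex superalgebra $V=\oplus_hV_h$. The
two-point function, proportional to $(x^+-i0)^{-2h}$, shows that $V_0$ is
spanned by $\Omega$ and that $2h$ is even for bosons and odd for fermions.
Locality also shows that $\bar s$ and $\bar p$ commute with $V$. So
(\ref{HSres}) gives
\be
L_{-1}=\p\equiv\p_+,\qquad L_0=h,\qquad P_0=0\qquad\text{on }V_h .
\ee
We write $\phi_{(m)}=\phi_{m+1-h}$, and often use the skew-symmetry
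\be\label{skew}
\phi_{(m)}\chi=\pm\sum_{n\geq0}\frac{(-1)^{m+n+1}}{n!}\,
\p^n\big(\chi_{(m+n)}\phi\big),
\ee
with the lower sign for two fermions. It gives $L_1T=0$, so $T$ is a Virasoro
field.

Let $J\in V_1$ be the Hermitian current for which $T-\p J$ has vanishing
two-point function with $V_1$. We claim that $J_0=0$ on $V$. This operator
annihilates $T$ by (\ref{skew}), and it is diagonalizable because it preserves
two-point functions. A field $\phi$ of lowest weight among those of charge $q$
is then primary, and so is $\phi^\dagger$. By the Ward identity,
$\langle T(x)\phi\phi^\dagger\rangle$ decays as $x^{-4}$. The same holds for
$T-\p J$ by the choice of $J$. But $\langle\p J(x)\phi\phi^\dagger\rangle$
decays as $qx^{-3}$, so $q=0$.

We may therefore replace $T$ by $T-\p J$ without changing $H$ or the weights.
Now $L_1V_1=0$, so the vacuum correlators are M\"obius invariant. A Cayley
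transformation turns the positivity in (A1) into positivity of the radial inner
product. Thus $V$ is a unitary vertex operator superalgebra (see \cite{Tener}
for the definition). From here on we use its real form, fixed by PCT. A real
quasi-primary obeys $\phi_n^\dagger=\phi_{-n}$ for $h=\frac32,2$ and
$\phi_n^\dagger=-\phi_{-n}$ for $h=\frac12,1$. We absorb a factor of $i$ in $P$.

\subsection{Charges at unit momentum}

Let $M_h$ be the space of quasi-primaries of weight $h>0$. By unitarity,
\be
M=\bigoplus_{h\geq1/2}M_h\cong V/(\p-1)V .
\ee
Setting $\p=1$ to obtain Clifford modules from supersymmetry is an idea we take
from \cite{Doran}. We write $[m]_h$ for the component of $m$ in $M_h$, and use
the inner product $(\phi,\chi)=\langle\phi|\chi\rangle/(2h-1)!$ on $M_h$.
Charges commute with $\p$, so they act on $M$. For $J\in M_1$, $A\in M_{3/2}$ and
$X\in M_2$ put
\be
\hat J=J_0,\qquad\hat A=A_{-1/2},\qquad\hat X=\tfrac12X_{-1},\qquad t=2T .
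\ee
Then $\hat t=1$ and $|t|^2=c/3$. The operator $\hat J$ is antisymmetric and
preserves weights. On $M_1$ it is the Lie bracket, $\hat JJ'=[J,J']$. Its
commutator with $\hat\phi$ is the operator attached to $\hat J\phi$.

For $\phi\in M_h$ we have $L_1A_{-1/2}\phi=A_{1/2}\phi$ and
$L_1A_{1/2}\phi=0$. It follows that
\be\label{ab}
\hat A=a_A+b_A,\qquad a_A\phi\in M_{h+1/2},\qquad
b_A\phi=\frac{A_{1/2}\phi}{2h-1}\in M_{h-1/2},
\ee
with $b_A=0$ on $M_{1/2}$. In our inner product $b_A$ is the transpose of $a_A$,
so $\hat A$ is symmetric. From (\ref{skew}),
\be\label{rules}
\hat Jt=0,\qquad\hat At=A,\qquad\hat Xt=X,\qquad\hat JA=-a_AJ .
\ee
For $A,B\in M_{3/2}$ the same identity and the commutator formula give
\be\label{AB}
\hat AB=\sigma(A,B)+j(A,B),\qquad\{\hat A,\hat B\}=2\hat\sigma(A,B),
\ee
where $\sigma\in M_2$ is symmetric and $j\in M_1$ is antisymmetric. Finally,
apply $\{A_{1/2},B_{-1/2}\}$ to $\phi\in M_h$. Using (\ref{ab}) and
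$[A_{1/2},\p]=A_{-1/2}$, we obtain in $M$
\be\label{zero}
\big(\sigma(A,B)_0+j(A,B)_0\big)\phi
=\big(2h\,b_Aa_B+a_Ab_B+(2h-1)a_Bb_A\big)\phi .
\ee

\section{Enhanced Symmetries}

\subsection{From left global supercharges to local supercurrents}

Since $Q^i$ commutes with $\overline P$, it acts on $V$ as an odd derivation
$\mathcal Q^i$ of weight $\frac12$, normalized by
$\{\mathcal Q^i,\mathcal Q^j\}=2\delta^{ij}\p$. The field $Y=\mathcal Q^iT$
satisfies
\be
Y_{(0)}=[\mathcal Q^i,L_{-1}]=0,\qquad
Y_{(1)}=[\mathcal Q^i,L_0]=-\tfrac12\mathcal Q^i .
\ee
By (\ref{skew}), $0=Y_{(0)}T=\p(\frac32Y-\frac12\p L_1Y+\cdots)$. As $\p$ is
injective at positive weight, $Y=\frac12\p G^i$ for some $G^i$, and then
$\mathcal Q^i=G^i_{-1/2}$. Total derivatives have no charge, so we may take
$G^i$ quasi-primary. It is unique by (\ref{rules}), and hence Hermitian.
Equations (\ref{rules}) and (\ref{AB}) give $\sigma(G^i,G^j)=\delta^{ij}t$. This
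is (\ref{GG}), with $R^{ij}=j(G^i,G^j)$.

On the full Hilbert space, $Q^i-\int G^i$ is Hermitian and anticommutes with
$\int G^i$. Both $Q^i$ and $\int G^i$ square to $H$, so their difference squares
to zero and vanishes.

The operators $\g_i=\hat G^i=a_i+b_i$ generate a Clifford algebra,
$\{\g_i,\g_j\}=2\delta_{ij}$. In particular $a_i^2=b_i^2=0$ and
$a_ib_i+b_ia_i=1$. Repeated indices are not summed, and every statement holds in
any orthonormal frame of $\mathbb R^N$. For distinct $i,j,k$,
\be
G^i=\g_it,\qquad R^{ij}=\g_i\g_jt,\qquad\g_i\g_j\g_kt=\lambda^{ijk}+W^{ijk}.
\ee
The last equation defines $\lambda\in M_{1/2}$ and $W\in M_{3/2}$, both totally
antisymmetric. By (\ref{rules}),
\be\label{RG}
\hat R^{ij}G^k=\delta^{jk}G^i-\delta^{ik}G^j-W^{ijk},\qquad
[R^{12},R^{23}]=R^{13}-\g_2W^{123}.
\ee
The second formula follows by commuting $\hat R^{12}$ through $\g_2\g_3t$.

Call $\phi\in M_h$ \emph{closed} if $a_i\phi=0$ for all $i$. Its charge then
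graded-commutes with the $\g_i$, and $a_ib_j\phi=-a_jb_i\phi$ for $i\neq j$. Two
cases of (\ref{zero}) will be used repeatedly:
\be\label{Rspec}
\hat R^{ij}\phi=(2-2h)\,a_ib_j\phi\quad(\phi\text{ closed}),\qquad
\hat R^{ij}\psi=[\g_i\g_j\psi]_{1/2}\quad(\psi\in M_{1/2}).
\ee
Since $\g_i\g_j$ is orthogonal and $\hat R^{ij}$ is antisymmetric, a comparison
of norms gives
\be\label{sat}
\psi\in M_{1/2},\quad(\hat R^{ij})^2\psi=-\psi
\quad\Longrightarrow\quad\g_i\g_j\psi\in M_{1/2}.
\ee
We also need the following statement, proved in the Appendix.

\medskip\noindent\textbf{Splitting lemma.} {\it Let $N\geq2$. Let
$\fr\subset M_1$ be a Lie algebra containing the $R^{ij}$, and let $\fm$ be the
$\fr$-module generated by the $G^i$. Let $X\in M_2$ be closed and
$\fr$-invariant, and put $\xi=\hat X$. Suppose that $\xi G^i\in\fm$ and that
$\xi$ maps a set of generators of $\fr$ into $\fr$. Then the theory splits into
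blocks labelled by eigenvalues $\a$ of $\xi$, with $t=\sum t_\a$ and
$X=\sum\a t_\a$. The eigenvectors of $\xi$ in $\fm$ lie in the corresponding
blocks. The part of $P$ in each block has vanishing zero mode there.}

\subsection{Three and four supercharges}

\paragraph{Four supercharges.} Put $\G=\g_1\g_2\g_3\g_4$, so that
$\g_i\g_j\g_k=-\sum_l\epsilon^{ijkl}\g_l\G$ for distinct $i,j,k$. Write
\be
\G t=U+X,\qquad U\in M_1,\quad X\in M_2 .
\ee
The vector $\g_l\G t$ has no component of weight $\frac52$, so $X$ is closed.
Its component of weight $\frac32$ is $W_l=a_lU+b_lX$, and
$W^{ijk}=-\sum_l\epsilon^{ijkl}W_l$. From (\ref{RG}),
\be\label{RR}
[R^{12},R^{34}]=j(W_4,G^4)-j(G^3,W_3)=-b_3W_3-b_4W_4 .
\ee
Likewise $[R^{34},R^{12}]=-b_1W_1-b_2W_2$. Antisymmetry of the bracket gives
$\sum_lb_lW_l=0$, that is, $\sum_lb_la_lU=0$. Pairing with $U$ yields
$\sum_l|a_lU|^2=0$. Therefore
\be\label{four}
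U\text{ is closed},\qquad W_l=\g_lX,\qquad[R^{12},R^{34}]=0 .
\ee

Let $\xi=\hat X$ and let $\fr$ be generated by the $R^{ij}$. Then
$\xi G^l=W_l\in\fm$. By (\ref{RG}),
$\xi R^{24}=\g_2W_4=[R^{12},R^{23}]-R^{13}\in\fr$, and similarly for the other
pairs. In particular $\g_i\g_jX$ has weight one, so $a_ib_jX=0$, and $X$ is
$\fr$-invariant by (\ref{Rspec}). The lemma reduces us to a block with
$X=\a t$. There $|U|^2=(1-\a^2)|t|^2$, so $|\a|\leq1$.

In such a block, the Clifford module generated by $t$ is spanned by vectors of
definite weight:
\be\label{list}
t,\qquad G^i,\qquad R^{ij},\qquad U=(\G-\a)t,\qquad\g_iU .
\ee
Together with their derivatives and $\Omega$, they span a space stable under all
$G^i_r$ with $r\geq-\frac12$. This action is fixed by the Clifford relations,
$\a$ and $c$. Every field in (\ref{list}) is obtained from the $G^i$ by these
modes. The commutator formula then shows that the fields close linearly, with
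structure constants depending only on $\a$ and $c$.

By (\ref{RG}), $R^{12}\pm R^{34}$ acts on the supercurrents with square
$-(1\mp\a)^2$, and its squared norm is $\frac{2c}3(1\mp\a)$. For $|\a|<1$ we thus
have two $su(2)$ algebras with levels
\be
k_\pm=\frac c{3(1\mp\a)},\qquad\text{so that}\quad
c=\frac{6k_+k_-}{k_++k_-}.
\ee
The sixteen fields form the large $N=4$ algebra \cite{large}, with $u(1)$
current $U$. For $\a=\pm1$ we have $U=0$ and only three of the $R^{ij}$ are
independent. This is the small $N=4$ algebra.

\paragraph{Three supercharges.} Now put $\G=\g_1\g_2\g_3$ and
$\G t=\lambda+W$. Write $R_1=R^{23}$ and cyclically. Since $\g_i\G t=R_i$, the
field $W$ is closed, and $\omega=\hat W$ anticommutes with the $\g_i$. Define
\be
B_i=\g_iW\in M_1,\qquad U=\omega\lambda\in M_1,\qquad
X=\omega W=\sigma(W,W)\in M_2 .
\ee
The vector $X$ is closed, because $\g_iX=-\omega B_i$ has weight at most
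$\frac32$. We have $\G W=-\omega\G t=-U-X$, and so $\g_2\g_3W=-\g_1(U+X)$.
Taking the component of weight $\frac32$ and using (\ref{Rspec}) gives
\be\label{RW}
\hat R_iW=a_iU+\g_iX .
\ee
Since $\hat R_iG^i=-W$, it follows that
\be
[R_i,B_i]=-\omega W+\g_i\hat R_iW=b_ia_iU .
\ee
On the other hand, (\ref{RG}) says that $B_1=-R_1-[R_2,R_3]$ and cyclically. The
Jacobi identity gives $\sum_i[R_i,B_i]=0$, and pairing with $U$ shows again that
$U$ is closed.

Let $\xi=\hat X=\omega^2$ and let $\fr$ be generated by the $R_i$. By
(\ref{RW}), $\xi G^i=\hat R_iW\in\fm$. Moreover
$\xi R_3=\g_1\hat R_2W=[R_2,B_1]-B_3\in\fr$ and cyclically, which as before makes
$X$ invariant. The lemma reduces us to $X=\a t$ with $\a\geq0$. If $\a>0$, then
$W/\sqrt\a$ is a fourth supercurrent with
$[\g_1\g_2\g_3\g_4t]_2=-\sqrt\a\,t$, and the block is an $N=4$ algebra. If
$\a=0$, then $|W|^2=(t,\xi t)=0$. The closure argument above then shows that
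$T,G^i,R_i,\lambda$ form the $N=3$ algebra. For $N\leq2$ the same argument gives
the usual super-Virasoro algebras directly.

\subsection{Five or more supercharges}

We first show that all $\lambda^{ijk}$ vanish. Choose five directions and put
$\G=\g_1\cdots\g_5$, which is symmetric. For $v\in\mathbb R^5$ let
$\g(v)=\sum v_i\g_i=a(v)+b(v)$. If $|v|=1$, then $\g(v)\G$ is the product of the
four gamma matrices of a frame of $v^\perp$. Hence
\be
\g(v)\G t=U(v)+X(v)\in M_1\oplus M_2 ,
\ee
and (\ref{four}) gives $a(w)U(v)=0$ whenever $w\perp v$. By bilinearity,
\be
a(w)U(v)=(w\cdot v)\,Z
\ee
for a single $Z\in M_{3/2}$. Write $U_i,X_i$ for the values on basis vectors.
Since $Z=a_iU_i$ for each $i$, it is closed in all five directions. So $\hat Z$
anticommutes with $\G$, and $\hat Z\G$ is antisymmetric. Therefore
\be
0=(t,\hat Z\G t)=\big(Z,\g_1(U_1+X_1)\big)=(Z,a_1U_1)+(a_1Z,X_1)=|Z|^2 .
\ee
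Each $U_i$ is thus closed in all five directions.

Let $\mu=[\G t]_{1/2}$. Then $\mu=\g_iU_i$ for each $i$, and
$\g_i\g_j\mu=\g_iU_j$ has weight $\frac12$. Equation (\ref{Rspec}) and
$\g_1\g_2\g_3=-\g_4\g_5\G$ give
\be
(\hat R^{12})^2\mu=-\mu,\qquad\lambda^{123}=-\g_4U_5=-\hat R^{45}\mu .
\ee
By (\ref{four}), $\hat R^{12}$ commutes with $\hat R^{45}$, so
$(\hat R^{12})^2\lambda^{123}=-\lambda^{123}$. By (\ref{sat}),
$\g_2\g_1\lambda^{123}$ has weight $\frac12$. We conclude that
\be
|\lambda^{123}|^2=(\lambda^{123},\g_1\g_2G^3)=(\g_2\g_1\lambda^{123},G^3)=0 .
\ee

Whenever $\lambda^{123}=0$, we have $W^{123}=\g_1\g_2\g_3t$. Applying
(\ref{Rspec}) to these three directions gives $\hat R^{12}W^{123}=G^3$. Then
(\ref{RG}) becomes
\be\label{spin}
(\hat R^{ij})^2G^k=-G^k\quad(i\neq j,\ \text{all }k),\qquad
[R^{12},R^{23}]=2R^{13}.
\ee
With $[R^{12},R^{34}]=0$, this shows that the $\frac12R^{ij}$ are standard
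generators of $so(N)$. The level is $k=|\frac12R^{12}|^2=c/12$, and unitarity of
the affine algebra makes it a positive integer. The Sugawara central charge
cannot exceed $c$, so
\be
12k\geq\frac{kN(N-1)}{2(k+N-2)} .
\ee
This proves (\ref{quant}).

Consider the vectors in $M_{3/2}$ on which $(\hat R^{12})^2=-1$ in every
orthonormal frame. They form a $Spin(N)$-invariant subspace $\mathcal S$, which
contains the $G^i$ by (\ref{spin}). All weights of $\mathcal S$ are of the form
$(\pm\frac12,\dots,\pm\frac12)$, so it is a sum of spinor representations. In
particular there are at least $d_N$ currents of weight $\frac32$.

The algebra cannot close linearly on fields of weight at most two. Indeed,
$U_i=0$ now, so $\G t=\g_iX_i=Z'+Y'$ with weights $\frac32$ and $\frac52$. As
$Z'=b_iX_i$ for each $i$, we have $b_iZ'=0$. Then (\ref{zero}) and
$\g_4W^{123}=-X_5$ give
\be
(\hat R^{45}Z',W^{123})=3(Z',b_5a_4W^{123})=-3|Z'|^2 .
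\ee
Since $W^{123}\in\mathcal S$, the left side has modulus at most $|Z'||t|$. Hence
$|Y'|^2\geq\frac89|t|^2$, and the multiplet of $T$ contains a current of weight
$\frac52$.

\subsection{From the right translation to local symmetries}

Because $\hat P=0$, equation (\ref{rules}) shows that $\hat AP\in M_{1/2}$ for
every $A\in M_{3/2}$. In particular $P$ is closed. It has partners
$\chi^i=\g_iP\in M_{1/2}$ and $K^{ij}=\frac12[\g_i,\g_j]P\in M_1$, with
\be
[G^i_r,P_m]=-m\chi^i_{m+r},\qquad
\{G^i_r,\chi^j_s\}=\delta^{ij}P_{r+s}+K^{ij}_{r+s}.
\ee
For $N=1$ these are the mixed relations of \cite{CHL}, up to normalization. We
now determine the rest of the multiplet.

\paragraph{The case $\lambda=0$.} This covers $N\leq2$, the small $N=4$ blocks,
and all $N\geq5$. Let $\mathcal C\subset M_1$ be the Lie algebra of closed
currents. For $J\in\mathcal C$ we have $\hat R^{ij}J=0$, so (\ref{spin}) gives
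$(\hat R^{ij})^2\g_kJ=-\g_kJ$. By (\ref{sat}), $\g_i\g_j\g_kJ$ has weight
$\frac12$ for every $k$. This means that $\g_i\g_jJ\in\mathcal C$.

For $N\geq2$ the algebra $\mathcal C$ is abelian. To see this, note that the
invertible antisymmetric operator $I=\g_1\g_2$ commutes with ${\rm ad}_J$ on
$\mathcal C$. Hence ${\rm ad}_{IJ}=I\,{\rm ad}_J$. The left side is
antisymmetric and the right side is symmetric, so both vanish.

The Clifford module generated by $P$ is therefore $E\oplus F$, where
$E\subset\mathcal C$ consists of $n$ abelian currents and $F\subset M_{1/2}$ of
$n$ neutral free fermions. As $E$ is a module of the even Clifford algebra, $d_N$
divides $n$. For an orthonormal basis $J^a$ of $E$ define
\be\label{free}
G^i_{\rm f}=-\sum_aJ^a_{-1}\,\g_iJ^a .
\ee
Every unit linear combination of these is the standard supercurrent of $n$
boson-fermion pairs. By polarization they obey (\ref{GG}) with $c=3n/2$. For
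$J\in E$ and $\psi\in F$, (\ref{skew}) gives
\be
J_1G^i=\g_iJ=J_1G^i_{\rm f},\qquad
\psi_{1/2}G^i=\g_i\psi=\psi_{1/2}G^i_{\rm f},
\ee
and the other singular terms vanish. Thus $G^i-G^i_{\rm f}$ commutes with the
free fields, as in the factorization of Goddard and Schwimmer \cite{GS}. It is
either zero or the supercurrent of a second block, with $P=0$. For $P\neq0$ and
$N\leq2$ we have $n=N$. This completes (a) and (c).

\paragraph{A criterion.} For the remaining blocks we use the following
observation. Let $X'\in M_2$ be closed, and put $\xi'=\hat X'$, $A_l=\g_lX'$ and
$P'=\xi'P$. Then $P'=\frac12\{\g_l,\hat A_l\}P$ has weight one. Since
$j(G^l,A_l)=0$, equation (\ref{zero}) gives $b_la_{A_l}=b_{A_l}a_l$ on
$M_{1/2}$. Hence $b_lP'=[\xi'\chi^l]_{1/2}=\hat A_lP$. With $p_l=a_lb_lP'$ we get
\be\label{pl}
\g_l\hat A_lP=p_l,\qquad\hat A_l\g_lP=2P'-p_l .
\ee
Because $(P',P'-p_l)=|a_lP'|^2$,
\be\label{crit}
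\sum_lp_l=NP'\quad\Longrightarrow\quad P'\text{ is closed},\quad p_l=P',
\quad\hat A_lP=\g_lP' .
\ee

\paragraph{$N=4$ blocks.} Take $\G=\g_1\g_2\g_3\g_4$ and $X=\a t$. Now
$\hat R^{ij}$ annihilates $P$ and rotates the $\g_k$ among themselves by
(\ref{RG}), so it commutes with $\G$. Using (\ref{Rspec}) we find
\be
\hat R^{12}K^{34}=0,\qquad b_2K^{34}=\hat R^{23}\chi^4=-\a\chi^1,\qquad
b_1K^{34}=\hat R^{13}\chi^4=\a\chi^2 .
\ee
Equation (\ref{zero}) then gives $b_1a_2K^{34}=0$, so that
$[\G P]_1=a_1b_2K^{34}=-\a P$. Hence
\be
X'=(\G+\a)P\in M_2 .
\ee
If $\a=\pm1$, then $|\G P|=|P|$ forces $X'=0$, and the free block found above has
rank four.

Suppose $|\a|<1$. The vector $X'$ is $R$-invariant, and it is closed because
$\g_l\G P$ has weight at most $\frac32$. By (\ref{rules}),
$\hat K^{ij}G^k=\sum_l\epsilon^{ijkl}A_l$. Equation (\ref{pl}) gives
\be
[K^{12},K^{34}]=(\hat A_4\g_4-\g_3\hat A_3)P=2P'-p_3-p_4 ,
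\ee
and similarly $[K^{34},K^{12}]=2P'-p_1-p_2$. The sum vanishes, so (\ref{crit})
applies and $[K^{12},K^{34}]=0$. Consequently
\be
\hat K^{12}X'=-\g_1\hat K^{12}\hat K^{34}G^2=0,\qquad
[K^{12},K^{23}]=\g_2\hat A_4P=\xi'K^{24},
\ee
and likewise for the other indices. Also $\xi'R^{ij}=\g_i\g_jX'$ is a
combination of the $K$'s. The lemma therefore applies to $X'$, with $\fr$
generated by the $R$'s and $K$'s. It gives $X'=\sum\beta t_\beta$, and so
\be
(1-\a^2)P=(\G-\a)X'=\sum_\beta\beta\,U_\beta .
\ee
Each new block is a large $N=4$ algebra in which $P$ is a multiple of $U$.

\paragraph{The $N=3$ block.} Here $W=0$ and $\G=\g_1\g_2\g_3$. The vector
$G'=\G P$ has weight $\frac32$, since $[\G P]_{1/2}=\hat R^{12}\chi^3=0$. It is
$R$-invariant. It is also closed, because $K_1\equiv\g_1G'=K^{23}$ and its cyclic
images have weight one. Put $\omega=\hat G'$ and $X'=\omega G'$, so that
$\xi'=\omega^2$. Then $X'$ is $R$-invariant, and it is closed because
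$\g_iX'=-\omega K_i$. From (\ref{rules}) and $P=-\G G'$,
\be
\hat K_iG^j=-\delta_{ij}G',\qquad\hat K_iG'=A_i,\qquad
[K_2,K_3]=-\g_1\omega P=-\xi'R_1 .
\ee
It follows that $[K_1,[K_2,K_3]]=P'-p_1$ and cyclically. By the Jacobi identity
and (\ref{crit}), $P'$ is closed. Then $\xi'K_1=\g_2\g_3P'$ has weight one, and
\be
\hat K_1X'=2\sigma(G',A_1)=-2[\xi'K_1]_2=0 .
\ee
Finally $K_3=[K_2,R_1]$ gives $\xi'K_3=[K_2,\xi'R_1]$. So the lemma applies to
$X'$, again with $\fr$ generated by the $R$'s and $K$'s.

In the block with eigenvalue $\beta$ we have $|G'_\beta|^2=\beta|t_\beta|^2$,
and the part of $P$ is $-\G G'_\beta$. For $\beta=0$ it vanishes. For $\beta>0$,
$G'_\beta/\sqrt\beta$ is a fourth supercurrent, and $\g_1\g_2\g_3\g_4t_\beta$ is
proportional to this part of $P$. The block is then a large $N=4$ algebra with
$\a=0$ and $P\propto U$. This completes (b).

\section{Properties of Extended SWCFT$_2$}

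\subsection{Bounds on the central charge}

Central charges of blocks are positive and additive. Applying (a) to one or two
of the supercharges, we see that a warped theory has $c\geq\frac32$, and
$c\geq3$ if $N\geq2$. For $N\geq5$, part (c) gives $c\geq\frac32d_N$. In this
range $d_N$ is divisible by 8, so (\ref{quant}) implies
\be\label{spec}
c\in\tfrac32d_N+12\mathbb Z_{\geq0}.
\ee
It remains to realize the values listed in (d).

\subsection{Realizations}

Take a unitary chiral theory obeying (\ref{GG}). Tensoring it with a
right-moving CFT gives a theory with $P=0$. If it has a current $P$ whose charge
is nonzero and commutes with the $G^i$, we can instead set $\overline P=\int P$
and give each field of charge $q$ the dependence $e^{iqx^-}$. Spacelike separated
points have different $x^+$, so locality is preserved. The result is a warped
theory satisfying (A1)--(A3).

To verify (\ref{GG}) it suffices, by polarization, to find $G(v)$ linear in
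$v\in\mathbb R^N$ that is an $N=1$ supercurrent for $T$ whenever $|v|=1$.

\emph{Free fields.} Use (\ref{free}) with an irreducible graded Clifford module,
and extend the $d_N$ bosons by an even lattice so that $\overline P\neq0$. This
gives $c=\frac32d_N$ for every $N$.

\emph{One boson and four fermions.} Take the free supercurrent of the boson and
one fermion, plus the cubic supercurrent of the other three. Rotating the
fermions by $SO(4)$ gives a family linear in $v\in\mathbb R^4$. This is the known
large $N=4$ theory with $k_\pm=1$ \cite{large}. With the boson on a lattice, it
attains $c=3$ for $N=2,3,4$.

\emph{The Conway module.} Duncan \cite{Dun} constructed a unitary chiral theory
$V^{f\natural}$ with $c=12$, on which $Spin(24)$ acts by unitary automorphisms.
Its weight-$\frac32$ space is a half-spin representation, and the unique line
fixed by the Conway group contains an $N=1$ supercurrent $\tau$. Uniqueness makes
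$\tau$ real up to a phase, and $\tau_{3/2}\tau=\frac{2c}3\Omega$ makes it real.
Let $e_1,\dots,e_{24}$ generate the Clifford algebra of $\mathbb R^{24}$, and set
\be
G(v)=(v\,e_{24})\,\tau .
\ee
For $|v|=1$ the element $v\,e_{24}$ lies in $Spin(24)$. So $G(v)$ is the image of
$\tau$ under an automorphism, and is again an $N=1$ supercurrent. Thus
$V^{f\natural}$ obeys (\ref{GG}) with $N=24$. This extends the $N=2$ and $N=4$
structures found in \cite{Mock}. By (\ref{quant}), 24 is the largest number
possible at $c=12$.

For $5\leq N\leq24$, tensor powers of $V^{f\natural}$ give every
$c\in12\mathbb Z_{>0}$. Their products with a free block of rank $d_N$ give the
remaining values in (\ref{spec}). This proves (d).

\section{Conclusion and Discussion}

We have extended the enhancement theorem to any number of left-moving
supercharges, including non-minimal theories. For $N=3,4$ the list of enhanced
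algebras is complete. Every block that contributes to the warped current has four
supercharges, even if only three were assumed. For $N\geq5$ the central charge is
a multiple of 12, and the warped multiplet is free, with a size that grows
exponentially in $N$. In particular, a warped theory with $c<12$ has at most four
left-moving supercharges.

Several questions remain. For $N\geq5$ we have constrained the block with $P=0$
but have not classified it. For $N\geq25$ we know the smallest warped central
charge, but not the full set of values. The orbifold of the $A_{24}$ Niemeier
theory has $so(25)_2$ currents and, by \cite{Sch}, a supercurrent in its spin
lift. It is a natural candidate to saturate (\ref{quant}) at $N=25$, $c=24$,
though we have not checked the reality condition that this requires.

We have not treated supercharges that square to $\overline P$. Positivity enters
nearly every step, so holographic WCFTs with negative level also need a separate
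analysis.

\section*{Appendix: proof of the splitting lemma}

The operator $\xi$ is symmetric, since $X=\sigma(G^1,\g_1X)$. It commutes with
the $\g_i$ and with $\fr$, hence with $\hat A$ for all $A\in\fm$. By hypothesis
it preserves the finite-dimensional spaces $\fr$, $\fm$ and $\g_1\fm\ni t$. Let
$\Pi_\a$ be its spectral projections there and put $t_\a=\Pi_\a t$. Then $t_\a$
is $\fr$-invariant, and
\[
G^i_\a=\g_it_\a\in\fm,\qquad\g_1\g_2t_\a\in\fr .
\]

We first show that $t_\a$ has weight two. Write $t_\a=\g_1G^1_\a=u+y$ with
$u\in M_1$ and $y\in M_2$. As $\g_it_\a$ has weight $\frac32$, we have
$b_iu=a_iy=0$. Invariance under $R^{12}$, with (\ref{zero}) and (\ref{Rspec}),
gives $b_1a_2u=a_1b_2y=0$. The vanishing of $[\g_1\g_2t_\a]_2$ then gives
$a_1a_2u=0$. So $\g_1\g_2u=0$, and $u=0$.

Thus $t_\beta$ is a closed invariant vector in $M_2$. The operator
$\hat t_\beta=\frac12\{\g_1,\hat G^1_\beta\}$ commutes with $\xi$, the $\g_i$ and
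$\fr$, and it agrees with $\Pi_\beta$ on $t$. It therefore equals $\Pi_\beta$ on
$\fm$ and on $\g_1\fm$. Let $L^\beta_n$ be the modes of
$T_\beta=\frac12t_\beta$. A vector of definite positive weight that vanishes in
$M$ vanishes in $V$. Hence $T_\a$ and $\Pi_\a\fm$ lie in the subalgebra
\[
V^\a=\bigcap_{\beta\neq\a}\ker L^\beta_{-1}.
\]

Take $\phi\in V^\a$ and $\chi\in V^\beta$ with $\a\neq\beta$. The derivation
$L^\a_{-1}$ acts as $\p$ on $\phi$ and annihilates $\chi$, so
\[
L^\a_{-1}(\phi_{(n)}\chi)=-n\,\phi_{(n-1)}\chi .
\]
Since $\phi_{(n)}\chi=0$ for large $n$, it vanishes for all $n\geq0$. The $V^\a$
therefore commute with one another. On $V^\a$ the fields $T$ and $G^i$ have the
same singular products as $T_\a$ and $G^i_\a$. So $V^\a$ is a unitary coset
algebra obeying (\ref{GG}), and $X=\xi t=\sum\a t_\a$.

It remains to split $P$. From $P_0T_\a=0$ and (\ref{skew}) we get
$L^\a_{-1}P=\p L^\a_0P$. Taking norms in $V$,
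\[
\langle P|L^\a_0(1-L^\a_0)|P\rangle=0 .
\]
On $V_1$ the $L^\a_0$ are commuting non-negative operators with sum one. So only
the eigenvalues 0 and 1 occur in $P$, and $P=\sum_\a L^\a_0P$ with
$L^\a_0P\in V^\a$. The other summands commute with $V^\a$, so the zero mode of
$L^\a_0P$ acts there as $P_0=0$.

\begin{thebibliography}{99}
\bibitem{Pol} J.~Polchinski, Nucl.\ Phys.\ B {\bf 303} (1988) 226.
\bibitem{HS} D.~M.~Hofman and A.~Strominger, ``Chiral scale and conformal
invariance in 2D quantum field theory,'' arXiv:1107.2917.
\bibitem{DHH} S.~Detournay, T.~Hartman and D.~M.~Hofman, ``Warped conformal
field theory,'' arXiv:1210.0539.
\bibitem{CHL} B.~Chen, P.-X.~Hao and Y.-j.~Liu, ``Supersymmetric warped
conformal field theory,'' arXiv:2006.04112.
\bibitem{Nak} Y.~Nakayama, ``Zoology of heterotic supercurrent supermultiplets
in $d=2$,'' arXiv:1305.2937; ``(0,2) chiral Liouville field theory,''
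arXiv:1305.3680.
\bibitem{Noris} R.~Noris, ``Supersymmetric warped AdS$_3$ solutions in
eleven-dimensional supergravity,'' arXiv:2611.21727.
\bibitem{linear} Z.~Hasiewicz, K.~Thielemans and W.~Troost, J.\ Math.\ Phys.\
{\bf 31} (1990) 744; V.~G.~Kac, Commun.\ Math.\ Phys.\ {\bf 186} (1997) 233.
\bibitem{quad} V.~G.~Knizhnik, Theor.\ Math.\ Phys.\ {\bf 66} (1986) 68;
M.~Bershadsky, Phys.\ Lett.\ B {\bf 174} (1986) 285; E.~S.~Fradkin and
V.~Ya.~Linetsky, Phys.\ Lett.\ B {\bf 282} (1992) 352.
\bibitem{SSTV} P.~Spindel, A.~Sevrin, W.~Troost and A.~Van Proeyen, Nucl.\
Phys.\ B {\bf 308} (1988) 662.
\bibitem{Ade} M.~Ademollo et al., Phys.\ Lett.\ B {\bf 62} (1976) 105.
\bibitem{large} K.~Schoutens, Nucl.\ Phys.\ B {\bf 295} (1988) 634; A.~Sevrin,
W.~Troost and A.~Van Proeyen, Phys.\ Lett.\ B {\bf 208} (1988) 447.
\bibitem{NakB} Y.~Nakayama, ``Is boundary conformal in CFT?,'' arXiv:1210.6439.
\bibitem{Kac} M.~L\"uscher and G.~Mack, unpublished (1976); V.~G.~Kac,
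{\it Vertex Algebras for Beginners}, 2nd ed., AMS (1998).
\bibitem{Tener} J.~E.~Tener, ``Geometric realization of algebraic conformal
field theories,'' arXiv:1611.01176, Section 2.2.
\bibitem{Doran} C.~F.~Doran, M.~G.~Faux, S.~J.~Gates, T.~H\"ubsch, K.~M.~Iga and
G.~D.~Landweber, ``Off-shell supersymmetry and filtered Clifford
supermodules,'' arXiv:math-ph/0603012.
\bibitem{GS} P.~Goddard and A.~Schwimmer, Phys.\ Lett.\ B {\bf 214} (1988) 209.
\bibitem{Dun} J.~F.~Duncan, ``Super-moonshine for Conway's largest sporadic
group,'' Duke Math.\ J.\ {\bf 139} (2007) 255.
\bibitem{Mock} M.~C.~N.~Cheng, X.~Dong, J.~F.~R.~Duncan, S.~Harrison, S.~Kachru
and T.~Wrase, ``Mock modular Mathieu moonshine modules,'' arXiv:1406.5502.
\bibitem{Sch} ``Superconformal symmetry in a class of Schellekens theories,''
arXiv:2509.08941.
\end{thebibliography}
\end{document}
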